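# SU(2)-cyclic graph manifolds: classification in odd order, unbounded complexity in even order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sivek and Zentner classified the SU(2)-cyclic Seifert fibered spaces. We classify all SU(2)-cyclic graph manifolds whose first homology has odd order, with no restriction on the JSJ decomposition. They are lens spaces, two-piece manifolds of Motegi type, and a new family with four pieces. All of them are L-spaces. Without any parity assumption, the same list classifies the graph manifold rational homology spheres with no irreducible U(2) representation. In even order we construct SU(2)-cyclic graph manifolds with any prescribed number of JSJ tori, and SU(2)-cyclic manifolds with a hyperbolic JSJ piece of arbitrarily large volume.

## 1. Introduction

Three-manifolds are compact, connected and orientable. A *graph manifold* is a closed 3-manifold whose prime summands have only Seifert fibered JSJ pieces. We count $S^3$, but not $S^1\times S^2$, as a lens space.

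A manifold $Y$ is *$G$-abelian* if every homomorphism $\pi_1Y\to G$ has abelian image. For a rational homology sphere, being SU(2)-abelian is the same as being *SU(2)-cyclic*, which means that every such image is cyclic.

### Previous results

- Sivek and Zentner [SZ] classified the SU(2)-abelian geometric manifolds that are not hyperbolic. Using work of Cornwell, they also gave two hyperbolic examples.
- Motegi [Mo] constructed SU(2)-cyclic manifolds from two torus knot exteriors.
- Bascapè [B1] classified the SU(2)-abelian graph manifolds with one JSJ torus whose two pieces each fiber over a disk with two singular fibers. He proved that the rational homology spheres among them are Heegaard Floer L-spaces. Zhang [Zh] conjectures this for all SU(2)-cyclic rational homology spheres.
- For arbitrary JSJ decompositions, the known results assume small homology. Toroidal integer homology spheres are not SU(2)-cyclic [LPZ]. Neither are toroidal graph manifolds with $|H_1|\le5$ [B2].

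I know of no earlier irreducible SU(2)-cyclic rational homology sphere with more than one JSJ torus, and of no earlier toroidal one with a hyperbolic piece.

### Building blocks

Write $\Delta$ for the geometric intersection number of slopes. A *marking* of a boundary torus is an ordered pair of slopes $(\mu,h)$ with $\Delta(\mu,h)=1$. We write $M\bowtie M'$ for any manifold obtained by gluing marked tori so that $\mu=\pm h'$ and $h=\pm\mu'$. All choices of sign are allowed.

**Torus pieces.** A *torus piece* $V$ is a Seifert space over the disk with two singular fibers, of orders $p,q\geq2$, such that
$$\pi_1V=\langle c_1,c_2,h\mid h\text{ central},\ c_1^p=h^{a},\ c_2^q=h^{b}\rangle,\qquad \frac ap+\frac bq=\pm\frac1{\operatorname{lcm}(p,q)}.$$
It is marked by $\mu=c_1c_2$ and the fiber $h$. The filling $V(\mu)$ is a lens space of order $\gcd(p,q)$, and $h=\pm\operatorname{lcm}(p,q)\,\mu$ in $H_1(V)$.

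When $\gcd(p,q)=1$, the piece is the exterior of a nontrivial torus knot in $S^3$, with meridian $\mu$. The letters $E,E'$ always denote such exteriors.

**Switches.** Let $C$ be a Seifert space over the annulus with one singular fiber, of order $N\ge2$:
$$\pi_1C=\langle s,c,x\mid x\text{ central},\ c^N=x^b\rangle,\qquad \gcd(b,N)=1.$$
Call $\langle s,x\rangle$ the outer torus and $\langle sc,x\rangle$ the inner torus. The slope $R=(sc)^Nx^{-b}$ is the unique class on the inner torus homologous in $C$ to $Ns$. It satisfies $\Delta(R,x)=N$.

A *switch* $X_N=C\cup C'$ consists of two such spaces of the same order $N$, glued along their inner tori so that
$$R=\pm x',\qquad R'=\pm x .$$
Its boundary tori are marked by $(\mu,h)=(s,x)$ and $(s',x')$. Switches exist for every $N\geq 2$. For example, take $b=b'=1$ and glue by $sc=s'c'$ and $(sc)^N=xx'$.

### New results

**Theorem A.** *A graph manifold $Y$ with $|H_1(Y;\mathbb Z)|$ odd is SU(2)-cyclic if and only if it is*

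1. *a lens space,*
2. *$E\bowtie V$ for a torus knot exterior $E$ and a torus piece $V$, or*
3. *$E\bowtie X_N\bowtie E'$ for torus knot exteriors $E,E'$ and a switch $X_N$.*

*More generally, a graph manifold rational homology sphere of any order is U(2)-abelian if and only if it is on this list.*

Family (2) appears in [B1]. Family (3) and the completeness of the list are new. For example, two trefoil exteriors and $N=3$ give SU(2)-cyclic manifolds with four JSJ pieces and $|H_1|=969$ or $975$.

**Corollary B.** *Let $Y$ be an SU(2)-cyclic graph manifold with $|H_1(Y)|$ odd.*

1. *$Y$ is irreducible and has $0$, $1$ or $3$ JSJ tori.*
2. *$H_1(Y)$ is cyclic. Unless $Y$ is a lens space, $|H_1(Y)|\ge35$, and this bound is sharp.*
3. *$Y$ is an L-space. Thus Zhang's conjecture holds for all graph manifolds of odd order.*

This also strengthens an application in [SZ]. The hyperbolic manifold $\Sigma_2(8_{18})$ is SU(2)-cyclic, with $H_1=\mathbb Z/3\oplus\mathbb Z/15$ [SZ, §5]. Degree-one maps are surjective on $\pi_1$. So by (2), this manifold has no degree-one map to *any graph manifold* other than a lens space.

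In even order the situation is quite different.

**Theorem C.**

1. *For every $n\ge1$ there are infinitely many irreducible SU(2)-cyclic graph manifold rational homology spheres with exactly $n$ JSJ tori.*
2. *There are irreducible SU(2)-cyclic rational homology spheres with a hyperbolic JSJ piece of arbitrarily large volume.*
3. *The $20$-surgery on the pretzel knot $P(-2,3,7)$ is SU(2)-cyclic.*

The slopes $18$, $37/2$ and $19$ on this knot are also SU(2)-cyclic [SZ, §7]. So (3) gives a hyperbolic knot with more than three nontrivial SU(2)-cyclic surgeries, answering a question raised in [SZ].

I do not classify the SU(2)-cyclic graph manifolds of even order, and I do not treat $b_1>0$.

**Credit for methods.** Gluing and bending representations along tori follows [Mo, B1]. Lemma 3.2 is a form of the triangle lemma in [SZ, §2]. Lemma 3.5 is a quantitative relative of the segments of representations in [B2]. Our weights are a variant of the splice diagram weights of [EN].

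## 2. The listed manifolds are U(2)-abelian

Call a representation into SO(3) *coaxial* if its image consists of rotations about one axis.

**Lemma 2.1.** *A rational homology sphere $Y$ is U(2)-abelian if and only if all its SO(3) representations are coaxial. If $|H_1(Y)|$ is odd, this is also equivalent to being SU(2)-cyclic.*

*Proof.* A subgroup of U(2) is abelian exactly when it is diagonalizable, that is, when its image in $\mathrm{PU}(2)=\mathrm{SO}(3)$ is coaxial. The obstruction to lifting a representation from SO(3) to U(2) lies in $H^2(Y;\mathrm U(1))=\operatorname{Hom}(H_2(Y),\mathrm U(1))=0$. The obstruction to lifting to SU(2) lies in $H^2(Y;\mathbb Z/2)$, which vanishes when $|H_1(Y)|$ is odd. ∎

It therefore suffices to prove the U(2) statement in Theorem A.

Let $G$ be U(2) or SU(2). The centralizer of a noncentral element of $G$ is abelian. Hence two abelian subgroups sharing a noncentral element generate an abelian subgroup.

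Let $M$ have a single boundary torus, marked by $(\mu,h)$. Call $M$ *$G$-good* if every $\rho:\pi_1M\to G$ satisfies:

- **(a)** if $\rho(h)$ is noncentral, then $\rho$ is abelian;
- **(b)** if $\rho(\mu)$ is central, then $\rho$ is abelian and $\rho(h)$ is central.

Call $M$ *$G$-strong* if in addition:

- **(c)** if $\rho(\mu)$ is central, then $\rho$ has central image.

**Lemma 2.2.**

1. *Torus pieces are $G$-good, and torus knot exteriors are $G$-strong.*
2. *If $M$ is $G$-strong and $M'$ is $G$-good, then $M\bowtie M'$ is $G$-abelian.*
3. *If $M$ is $G$-strong, then $X_N\bowtie M$ is $G$-good.*
4. *If $M$ is SU(2)-strong, then so is $X_2\bowtie M$.*

*Proof.* (1) Property (a) holds because $h$ is central in $\pi_1V$. If $\rho(\mu)$ is central, the projectivization of $\rho$ factors through $\pi_1V(\mu)$. This group is cyclic, and $h$ is trivial in it, which gives (b). For a torus knot exterior the group is trivial, which gives (c).

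(2) If either $\rho(\mu)$ or $\rho(\mu')$ is central, then both are, by (b) and the gluing. Then $\rho$ is central on $M$ and abelian on $M'$. Otherwise $\rho(h)$ and $\rho(h')$ are noncentral. By (a), the two restrictions are abelian, and they share a noncentral element.

(3) Let $C'$ be the half of the switch adjacent to $M$. Up to sign, $x'=\mu_M$ and $s'=h_M$.

We first show that $\rho$ is always abelian on $C'$. This is clear if $\rho(x')$ is noncentral. If $\rho(x')$ is central, then $\rho(s')$ is central by (c), and $\pi_1C'$ is generated by $s',x',c'$. Since $x=\pm R'$ is homologous in $C'$ to $\pm Ns'$, we obtain
$$\rho(x)=\rho(s')^{\pm N}.\tag{2.1}$$

Suppose $\rho(x)$ is noncentral. Then $\rho$ is abelian on $C$. By (2.1), $\rho(s')$ is noncentral, so $\rho$ is abelian on $M$. The restrictions to $C$ and $C'$ share $\rho(x)$, and those to $C'$ and $M$ share $\rho(s')$. This proves (a).

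Suppose $\rho(s)$ is central. Then $\rho$ is abelian on $C$, so $\rho(x')=\rho(s)^{\pm N}$ is central. Hence $\rho$ is central on $M$, and $\rho(s')$ and $\rho(x)$ are central. Modulo the center, the image of $\rho$ is now generated by $\rho(sc)$ and $\rho(s'c')$. These commute, because both curves lie on the inner torus. This proves (b).

(4) In the last paragraph take $N=2$ and $G=\mathrm{SU}(2)$. Then (2.1) gives $\rho(x)=1$, so $\rho(c)^2=1$ and $\rho(c)=\pm1$. Thus $\rho$ is central on the inner torus, and hence everywhere. ∎

Parts (1)–(3) prove the "if" direction of Theorem A.

We next compute homology. Say that a marked manifold $M$ has *type* $(P,A)$ if $H_1(M)=\mathbb Z\mu\oplus A$ with $A$ finite, and $h=\pm P\mu$ in $H_1(M)$.

**Lemma 2.3.** *A torus piece has type $(\operatorname{lcm}(p,q),\mathbb Z/\gcd(p,q))$. If $M$ has type $(P,A)$, then $X_N\bowtie M$ has type $(N^2P,A\oplus\mathbb Z/N)$. If also $M'$ has type $(P',A')$, then*
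$$H_1(M\bowtie M')\cong\mathbb Z/(PP'\pm1)\oplus A\oplus A'.$$

*Proof.* The exterior of a null-homologous knot in a rational homology sphere $Z$ has first homology $\mathbb Z\mu\oplus H_1(Z)$. This gives the first claim.

In $H_1(X_N\bowtie M)$ we have $x=\pm Ns'=\pm NPx'=\pm N^2Ps$. Killing $s$ kills $x'$, $s'$ and $x$. What remains is $A\oplus H_1(T)/\langle x,x'\rangle=A\oplus\mathbb Z/N$, where $T$ is the inner torus. This gives the second claim. The third follows from Mayer–Vietoris. ∎

In particular, families (2) and (3) consist of rational homology spheres with $H_1\neq0$.

## 3. The list is complete

Let $Y$ be a U(2)-abelian graph manifold rational homology sphere. Until the last paragraph of this section, assume that $Y$ is irreducible and is not a lens space.

### 3.1. Nodes, branches and weights

Since $b_1(Y)=0$, every torus in $Y$ separates. For the same reason, the base of each Seifert piece is a sphere or projective plane, possibly with holes.

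In the projective case, the part over a Möbius band is a twisted $I$-bundle over the Klein bottle. Cut it off and refiber it over the disk with two singular fibers of order 2. If the rest of the piece is $T^2\times I$ or a solid torus, extend the new fibration across it instead of cutting. This is possible because $Y\ne\mathbb{RP}^3\#\mathbb{RP}^3$. Finally, cut out neighborhoods of all singular fibers.

This decomposes $Y$, in the pattern of a tree, into solid tori and *nodes*. A node is a product $F\times S^1$, where $F$ is planar with at least three boundary circles. The decomposition has two properties:

- the meridian of each solid torus meets the adjacent fiber at least twice;
- the fibers of adjacent nodes are distinct slopes.

A *branch* is a submanifold cut off by one torus of the decomposition. It is *solid* if it is one of the solid tori. For a branch $M$, let $\Lambda_M$ generate the infinite cyclic group $\ker(H_1(\partial M)\to H_1(M))$. This class need not be primitive. Complements such as $M\setminus W$ are taken to be closed, and mean the boundary torus when $W=M$.

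A *character* is a homomorphism $H_1\to\mathbb R/\mathbb Z$. We regard it as a coaxial representation, measuring angles in full turns. A *real class* is a homomorphism $H_1\to\mathbb R$. Since $\mathbb R/\mathbb Z$ and $\mathbb R$ are divisible, a character or real class of $\partial M$ extends over $M$ exactly when it kills $\Lambda_M$. Characters or real classes that agree on a separating torus can be glued.

Let $v$ be a node with fiber $x$. The *branches at $v$* are the components $M_1,\dots,M_k$ of its complement. A section of $v$ gives curves $y_i\subset\partial M_i$ with
$$H_1(v)=\langle x,y_1,\dots,y_k\mid y_1+\dots+y_k=0\rangle .$$
Write
$$\Lambda_i=\Lambda_{M_i}=n_iy_i+b_ix,\qquad n_i\ge0 .$$
We call $n_i=|\Lambda_i\cdot x|$ the *weight* of $M_i$ at $v$. Solid branches have weight at least 2.

At most one weight at $v$ is zero. Indeed, if $n_1=n_2=0$, the real class with $y_1\mapsto1$, $y_2\mapsto-1$ and the other generators sent to $0$ would extend over $Y$.

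**Lemma 3.1.** *Let $M=v\cup M_1\cup\dots\cup M_{k-1}$. If $n_1=0$, then $\Lambda_M=\pm\Lambda_1$ in $H_1(v)$. If $n_1,\dots,n_{k-1}$ are nonzero, with least common multiple $L$, then*
$$\Lambda_M=\pm\sum_{i<k}\frac L{n_i}\Lambda_i\quad\text{in }H_1(v),\qquad |\Lambda_M\cdot x|=L .$$

*Proof.* By Mayer–Vietoris, the kernel of $H_1(v)\to H_1(M)$ is generated by $\Lambda_1,\dots,\Lambda_{k-1}$. A combination $\sum m_i\Lambda_i$ lies in $H_1(\partial M)=\langle x,y_1+\dots+y_{k-1}\rangle$ exactly when all the products $m_in_i$ are equal. ∎

### 3.2. Four obstructions

The *top node* of a nonsolid branch $W$ is its node meeting $\partial W$. Let $h_W$ be the fiber of that node, and complete it to a basis $h_W,c_W$ of $H_1(\partial W)$.

Call $W$ *active* if, among the branches at its top node that lie inside $W$, at least two have weight different from 1. Write $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$.

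**Lemma 3.2.** *Let $W$ be active. A character $\chi$ of $\partial W$ with $\chi(h_W)=0$ and $\|\chi(c_W)\|>1/6$ extends to a noncoaxial SO(3) representation of $\pi_1W$.*

*Proof.* Say $n_1,n_2\ne1$. For $i=1,2$ choose $\alpha_i\in[1/3,1/2]$ with $n_i\alpha_i\in\mathbb Z$. Put $\theta=\|\chi(c_W)\|$. Then
$$|\alpha_1-\alpha_2|<\theta<\alpha_1+\alpha_2\le1 .$$

Take rotations $g_i$ through $\alpha_i$ whose axes meet at angle $\varphi\in(0,\pi)$. The product of their standard quaternion lifts has real part
$$\cos\pi\alpha_1\cos\pi\alpha_2-\sin\pi\alpha_1\sin\pi\alpha_2\cos\varphi .$$
By the inequalities above, this equals $\cos\pi\theta$ for some $\varphi\in(0,\pi)$. Then $g_1g_2$ is a rotation through $\theta$.

Send the fiber to $1$, send $y_1,y_2$ to $g_1,g_2$, and send the other interior curves $y_i$ to $1$. This extends coaxially over $M_1$ and $M_2$, because $n_i\alpha_i\in\mathbb Z$. It extends trivially over the other branches inside $W$. After conjugation it agrees with $\chi$ on $\partial W$. ∎

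**Lemma 3.3.** *If $\theta_1,\theta_2\in\mathbb R/\mathbb Z$ are nonzero, some integer $j$ has $\|j\theta_1\|>1/6$ and $\|j\theta_2\|>1/6$.*

*Proof.* In the closure of the group generated by $(\theta_1,\theta_2)$, choose $(z_1,z_2)$ maximizing $\delta=\min(\|z_1\|,\|z_2\|)>0$. It suffices to show that $\delta>1/6$.

Suppose not, and say $\delta=\|z_1\|\le\|z_2\|=\frac12-\varepsilon$. Since $\|2z_1\|=2\delta$, maximality gives $\|2z_2\|\le\delta$. Now $\|2z_2\|=\min(2\|z_2\|,2\varepsilon)$, so $2\varepsilon\le\delta$. But then $\|3z_1\|=3\delta>\delta$ and $\|3z_2\|=\frac12-3\varepsilon\ge\frac14>\delta$. This contradicts maximality. ∎

Call a branch *loose* if it has a nonzero character vanishing on its boundary. A branch containing a loose branch is loose, by extension by zero.

A nonsolid branch is also loose if two of the interior weights $n_1,n_2$ at its top node have a common factor $g\ge2$. To see this, send $y_1\mapsto1/g$, $y_2\mapsto-1/g$, and the other generators of the node's homology to zero.

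**Proposition 3.4.**

- **(R1)** *At each node, at most two weights differ from 1.*
- **(R2)** *Let $W$ be active. A character of $Y\setminus W$ that kills $h_W$ also kills $c_W$.*
- **(R3)** *Let $W_1,W_2$ be active with disjoint interiors. A character of $Y\setminus(W_1\cup W_2)$ that kills both $h_{W_i}$ also kills both $c_{W_i}$.*
- **(R4)** *Two branches with disjoint interiors cannot both be loose.*

*Proof.* In each case, failure produces a noncoaxial representation of $\pi_1Y$, contradicting Lemma 2.1.

(R2) If $\chi(c_W)\ne0$, some multiple $j\chi$ has $\|j\chi(c_W)\|>1/6$. Apply Lemma 3.2.

(R1) If $n_1,n_2,n_3\ne1$, then $W=Y\setminus M_3$ is active. Since $n_3\neq1$, the branch $M_3$ has a character killing $x$ but not $y_3$. This contradicts (R2).

(R3) If $\chi$ kills one $c_{W_i}$, extend it by zero over that $W_i$ and apply (R2) to the other. If it kills neither, apply Lemma 3.3, and then apply Lemma 3.2 to both branches.

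(R4) Realize the two characters by rotations about different axes, and extend trivially over the rest of $Y$. ∎

### 3.3. The weights at a node

A *probe* in a branch $M$ is a pair $(W,\xi)$. Here $W\subset M$ is an active branch, and $\xi$ is a real class on $M\setminus W$ with $\xi(h_W)=0$ and $\xi(c_W)=\pm1$. We will apply (R2) and (R3) to reductions modulo $\mathbb Z$ of real multiples $t\xi$.

**Lemma 3.5.** *Every nonsolid branch $M$ has a probe with $\xi(\Lambda_M)\ge2$, such that equality implies that $M$ is loose.*

*Proof.* We may negate $\xi$, so signs do not matter. Use induction on the number of nodes, with the notation of Lemma 3.1.

Suppose $M_1,\dots,M_{k-1}$ are all solid. Then $M$ is active, and taking $W=M$ gives $|\xi(\Lambda_M)|=L\ge2$. If $L=2$, then $n_1=n_2=2$ and $M$ is loose.

Otherwise let $M_1$ be a nonsolid interior branch, chosen to have weight zero if some interior weight is zero. Take the probe in $M_1$ given by induction. Extend $\xi$ over $v,M_2,\dots,M_{k-1}$ by setting $\xi(y_i)=-(b_i/n_i)\xi(x)$ for $2\le i<k$. By Lemma 3.1, $\xi(\Lambda_M)$ is a nonzero integer multiple of $\xi(\Lambda_1)$. Both assertions follow. ∎

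**Proposition 3.6.** *Every node has exactly three branches. One has weight 1, and the other two have weight at least 2.*

*Proof.* By (R1) we may assume $n_1=1$, and it suffices to show that no other weight is 0 or 1.

Suppose $n_2\in\{0,1\}$, choosing $n_2=0$ if some weight is zero. Then $n_i\ne0$ for $i\ge3$, and $M_1,M_2$ are nonsolid. Take probes $(W_i,\xi_i)$ in them as in Lemma 3.5, and put
$$\omega_i=\xi_i(\Lambda_i)\ge2,\qquad a_i=\xi_i(x),\qquad \ell=y_2-\Big(\sum_{i\ne2}\frac{b_i}{n_i}\Big)x\in H_1(\partial M_2;\mathbb Q).$$

Let $\eta_1,\eta_2$ be real classes on $\partial M_1,\partial M_2$. Their reductions modulo $\mathbb Z$ extend jointly over $Y\setminus(M_1\cup M_2)$ provided that
$$\eta_1(x)=\eta_2(x),\qquad \eta_1(\Lambda_1)+\eta_2(\ell)\in\mathbb Z.\tag{3.1}$$
Indeed, send $y_i\mapsto-(b_i/n_i)\eta_1(x)$ for $i\ge3$. This kills $\Lambda_i$, and the second condition says that the values on all the $y_i$ sum to an integer.

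Put $r_2=\xi_2(\ell)$. We claim that $|r_2|\le1$. Otherwise take $\eta_2=\xi_2/r_2$, and define $\eta_1$ by $\eta_1(x)=\eta_2(x)$ and $\eta_1(\Lambda_1)=0$. Then $\eta_1$ extends over $M_1$. So (3.1) gives a character of $Y\setminus W_2$ that kills $h_{W_2}$ and sends $c_{W_2}$ to $\pm1/r_2\notin\mathbb Z$. This contradicts (R2).

Next we arrange that $a_2\neq0$ and $|a_1|\le|a_2|$.

*Case $n_2=0$.* Here $\Lambda_2=b_2x$, so $b_2a_2=\omega_2\ge2$. Suppose $|b_2a_1|>1$. Extend $\xi_1/(b_2a_1)$ as a real class over $v,M_3,\dots,M_k$. Its reduction kills $\Lambda_2$, so it extends over $M_2$. This contradicts (R2) for $W_1$. Hence $|b_2a_1|\le1$, and $|a_1/a_2|\le1/2$.

*Case $n_2=1$.* Here $\ell=\Lambda_2+ex$ for some $e\in\mathbb Q$, so (3.1) is symmetric in the two indices. The claim therefore gives $|\omega_i+ea_i|\le1$ for both $i$. Since $\omega_i\ge2$, both $a_i$ are nonzero. Number the two branches so that $|a_1|\le|a_2|$.

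In both cases set
$$f=\omega_1+\frac{a_1}{a_2}r_2\ \ge\ 1 .$$
The classes $\eta_1=\xi_1/f$ and $\eta_2=a_1\xi_2/(a_2f)$ satisfy (3.1). By (R3), $1/f\in\mathbb Z$, so $f=1$. This forces $\omega_1=2$ and $|a_1|=|a_2|$.

We are therefore in the case $n_2=1$, and exchanging the indices gives $\omega_2=2$ as well. By Lemma 3.5, both $M_1$ and $M_2$ are loose. This contradicts (R4). ∎

### 3.4. The shape of the tree

At each node, draw an arrow toward its branch of weight 1. That branch is nonsolid, so the arrow points to a neighboring node. Call two nodes that point at each other a *couple*. Since the tree is finite, following arrows from any node leads to a couple.

Let $u,v$ be a couple, with fibers $h$ and $x$. Let $U\supset u$ and $V\supset v$ be the two branches bounded by their common torus. Both are active.

By (R3), a character of this torus that kills $h$ and $x$ is zero. Hence $\Delta(h,x)=1$. Since $U$ has weight 1 at $v$, Lemma 3.1 lets us choose signs so that
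$$\Lambda_U=h-Px,\tag{3.2}$$
where $P\ge2$ is the least common multiple of the two weights at $u$ that exceed 1.

Let $Z$ and $D$ be the other two branches at $v$, and let $N\geq2$ be the weight of $D$. Choose a section of $v$ with boundary curves $h,y_D,y_Z$, and write $\Lambda_D=Ny_D+bx$. Define
$$R=-Ny_Z+bx\in H_1(\partial Z).$$
Then $R=Nh+\Lambda_D$ in $H_1(v)$, and $|R\cdot x|=N$. By Lemma 3.1 and (3.2),
$$\Lambda_{Y\setminus Z}=\pm(R-NPx).\tag{3.3}$$

**Lemma 3.7.** *Let $(W,\xi)$ be any probe in $Z$. Put $a=\xi(x)$ and $\kappa=\xi(R)$. Then $\kappa\neq0$ and $1/\kappa\in\mathbb Z$. Moreover, $|a|\le1/(2N-1)$.*

*Proof.* Suppose $t\in\mathbb R$ satisfies $t\kappa\in\mathbb Z$. Send $h\mapsto0$ and $y_D\mapsto-t\xi(y_Z)$. Then $\Lambda_D\mapsto t\kappa$, so the reduction of $t\xi$ extends over $v\cup D$.

Apply (R3) to $U$ and $W$, taking $c_U=x$. We get $t\in\mathbb Z$ and $ta\in\mathbb Z$. Hence $\kappa\ne0$, and both $1/\kappa$ and $a/\kappa$ are integers.

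By (3.3), the reduction of $t\xi$ extends over $Y\setminus W$ whenever $t(\kappa-NPa)\in\mathbb Z$. So (R2) gives $|\kappa-NPa|\le1$. If $a\ne0$, then $|\kappa|\le|a|$, and therefore
$$(2N-1)|a|\le NP|a|-|\kappa|\le1 .\qquad∎$$

**Lemma 3.8.** *Every node belongs to a couple.*

*Proof.* Otherwise, following arrows, we find a node $v'$ that belongs to no couple and points at a member $v$ of a couple. The branch $Z$ at $v$ containing $v'$ is active. Take a probe with $W=Z$. Then $|a|$ is the distance between the fibers of $v$ and $v'$, which is at least 1. This contradicts Lemma 3.7. ∎

**Lemma 3.9.** *Let $(u,v)$ and $(u',v')$ be distinct couples, with $v$ adjacent to $v'$. Let $Z$ be the branch at $v$ containing $v'$, and use primes for the symmetric data at $v'$. Then*
$$N=N',\qquad R=\pm x',\qquad R'=\pm x,$$
*and $Z$ has weight $N^2P'$ at $v$.*

*Proof.* The three displayed assertions are symmetric, so to prove them we may assume $N\ge N'$.

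We have $Z=v'\cup D'\cup U'$. Use the probe $(U',\xi)$ with $\xi(h')=0$, $\xi(x')=1$ and $\xi(\Lambda_{D'})=0$. It kills $R'=N'h'+\Lambda_{D'}$. So on $\partial Z$ it is given by
$$\xi(\gamma)=\frac{R'\cdot\gamma}{R'\cdot x'},\qquad\text{where } |R'\cdot x'|=N'.$$
Thus $a\in\frac1{N'}\mathbb Z$. Since $N'\le N<2N-1$, Lemma 3.7 forces $a=0$.

It follows that $R'=gx$ for an integer $g$. Put $d=\Delta(x,x')$. Then $N'=|g|d$, and $|\kappa|=|x\cdot R|/d=N/d$. By Lemma 3.7, $N$ divides $d$. Since $d$ divides $N'\le N$, we get $N=d=N'$ and $g=\pm1$. Now that $N=N'$, the same argument with the roles exchanged gives $R=\pm x'$.

Finally, (3.3) at $v'$ gives $\Lambda_Z=\pm(R'-NP'x')$. Hence $|\Lambda_Z\cdot x|=NP'd=N^2P'$. ∎

### 3.5. End of the proof of Theorem A

*One couple.* If there is only one couple, then $Y=U\cup V$, and both pieces fiber over the disk with two singular fibers. By (3.2) and its analogue for $V$, each is a torus piece when marked by taking $\mu$ to be the fiber of the other. By (R4), one of them is not loose, so its two singular orders are coprime. Thus $Y$ belongs to family (2).

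*More than one couple.* By Lemma 3.8 there are adjacent couples $(u,v)$ and $(u',v')$ as in Lemma 3.9. That lemma has the following consequence at any node:

> If a branch of weight greater than 1 is nonsolid, then its weight is a proper multiple of the other weight greater than 1.

This cannot hold for both $Z$ and $D$, so $D$ is solid. The weights $N$ and $N^2P'$ at $v$ have a common factor, so $V$ is loose. By (R4), $U$ is not loose. Hence the two weights at $u$ that exceed 1 are coprime. By the displayed statement, the corresponding branches are both solid.

By (3.2), $U$ is therefore a torus knot exterior with meridian $x$. The same reasoning applies to $D'$ and $U'$.

Now $C=v\cup D$ and $C'=v'\cup D'$ each fiber over the annulus with one singular fiber of order $N$. In them, $R$ and $R'$ are homologous to $Nh$ and $Nh'$ respectively. Lemma 3.9 says precisely that $C\cup C'$ is a switch, with $s=h$ and $s'=h'$. Thus $Y=U\bowtie X_N\bowtie U'$ belongs to family (3).

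*Connected sums.* Finally, drop the assumption of irreducibility. Every prime summand of $Y$ is an irreducible U(2)-abelian graph manifold rational homology sphere, so it is on the list. By Lemma 2.3, each summand other than $S^3$ has a nonzero character. Two such summands, with their characters realized about different axes, would give a noncoaxial representation. So $Y$ is irreducible. ∎

## 4. Proof of Corollary B

**(1)** The Seifert pieces in families (2) and (3) are irreducible, with incompressible boundary and unique fibrations. Their fibers disagree across every gluing torus. So these tori form the JSJ decomposition.

**(2)** By Lemma 2.3, in both families
$$H_1(Y)\cong\mathbb Z/(PP'\pm1)\oplus\mathbb Z/g,\qquad P\ge6,\quad g\mid P'.$$
In family (2), $P'$ and $g$ are the least common multiple and greatest common divisor of the singular orders of $V$. In family (3), $g=N$ and $P'\ge6N^2$. Since $g$ divides $P'$, the two summands have coprime orders, so $H_1(Y)$ is cyclic.

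The integer $g$ is odd. If $g=1$, then $P'\ge6$ and the order is at least 35. If $g\ge3$, the order is at least $3\cdot17$. A suitable gluing of two trefoil exteriors has order 35.

**(3)** We use three published results.

- If two distinct fillings of a manifold with torus boundary are L-spaces, then so is every filling in the arc of slopes between them that avoids the rational longitude [RR].
- The union of two irreducible manifolds along their incompressible torus boundaries is an L-space if every slope lies in the interior of the set of L-space slopes of at least one side [HRW].
- The $r$-surgery on the positive torus knot $T_{p,q}$ is an L-space for every rational $r\ge pq-p-q$ [OS].

Write $Y=E\bowtie M$, where $M$ is $V$ or $X_N\bowtie E'$. Parametrize the slopes on $\partial M$ as $\mu_M+th_M$, for $t\in\mathbb Q\cup\{\infty\}$. On $E$ these are the surgery slopes $\pm pq\pm t$. So all slopes with $|t|\le2$ are L-space slopes of $E$.

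The rational longitude of $M$ has $|t|=1/P'<1$. If both fillings $M(\mu_M\pm h_M)$ are L-spaces, then all slopes with $|t|\ge1$, including $\infty$, are L-space slopes of $M$. In that case $Y$ is an L-space. Note that both fillings are rational homology spheres.

If $M=V$, the two fillings are lens spaces. This settles family (2).

If $M=X_N\bowtie E'$, the two fillings are U(2)-abelian by properties (a) and (b). Filling $C$ along $s\pm x$ gives a solid torus with meridian $R\pm Nx$. This slope has distance $N^2$ from the fiber of $C'$. So each filling of $M$ is a union of two Seifert pieces. By Theorem A it lies in family (1) or (2), and is therefore an L-space. This settles family (3). ∎

## 5. Even order: proof of Theorem C

Let $K$ be the twisted $I$-bundle over the Klein bottle. We have $\pi_1K=\langle a,b\mid bab^{-1}=a^{-1}\rangle$, with peripheral subgroup $\langle a,b^2\rangle$. The two Seifert fibrations of $K$ have fibers $a$ and $b^2$, and the rational longitude is $a$. All representations in this section take values in SU(2).

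**Lemma 5.1.** *Let $Q$ be a rational homology solid torus with a peripheral basis $m,r$, where $r$ is not the rational longitude. Suppose that every representation $\rho$ of $\pi_1Q$ satisfies:*

- *if $\rho(m)=\pm1$, then $\rho$ is central;*
- *if $\rho(r)=\pm1$, then $\rho$ is abelian.*

*Glue $K$ to $Q$ by $b^2=m$ and $a=r$. Then $Q\cup K$ is an SU(2)-cyclic rational homology sphere.*

*Proof.* The two rational longitudes differ, so $Q\cup K$ is a rational homology sphere. Let $\rho$ be a representation of its fundamental group.

If $\rho(b^2)=\pm1$, then $\rho$ is central on $Q$. Its image lies in the abelian group generated by $\rho(b)$ and $-1$.

Otherwise $\rho(a)$ and $\rho(b)$ lie in the circle centralizing $\rho(b^2)$. The relation in $\pi_1K$ gives $\rho(a)^2=1$, so $\rho(r)=\pm1$. Then $\rho(\pi_1Q)$ is abelian and contains $\rho(b^2)$. So it lies in the same circle. ∎

### Proof of (1)

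For a torus knot exterior $E$, define $M_0=E$ and $M_{k+1}=X_2\bowtie M_k$. By Lemma 2.2(4), every $M_k$ is SU(2)-strong. It has $2k+1$ Seifert pieces. By Lemma 2.3 it has type $(P,(\mathbb Z/2)^k)$, where $P=4^kpq$.

*Odd $n=2k+1$.* Take $E'\bowtie M_k$. This is an SU(2)-cyclic rational homology sphere by Lemmas 2.2 and 2.3.

*Even $n=2k+2$.* Take the space $C$ with $\pi_1C=\langle s,c,x\mid x\text{ central},\ c^2=x\rangle$. Glue its outer torus to $\partial M_k$ by $h=s$ and $\mu=s^2x$, and call the result $Q$. The curves $m=sc$ and $r=scx^{-1}=sc^{-1}$ form a peripheral basis of $Q$. We check the hypotheses of Lemma 5.1.

- Suppose $\rho(m)=\pm1$. Then $\rho(c)=\pm\rho(s)^{-1}$, so $\rho(\mu)=1$. Hence $\rho$ is central on $M_k$, and then on $C$.
- Suppose $\rho(r)=\pm1$. Then $\rho(c)=\pm\rho(h)$ and $\rho(\mu)=\rho(h)^4$. If $\rho(h)$ is noncentral, property (a) applies to $M_k$, and otherwise (c) applies. In both cases $\rho$ is abelian on $M_k$, and hence on $Q$.
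- In $H_1(Q;\mathbb Q)\cong\mathbb Q$ we have $2r=4h-\mu=(\pm4P-1)\mu\ne0$. So $r$ is not the rational longitude.

Thus $Q\cup K$ is an SU(2)-cyclic rational homology sphere.

In both constructions there are $n+1$ Seifert pieces, each irreducible with incompressible boundary. No fibrations of adjacent pieces match. In particular, the fiber $x$ of the last space $C$ differs from both fibers $m,r$ of $K$. So the manifold is irreducible and has exactly $n$ JSJ tori. Varying $E$ gives infinitely many manifolds, distinguished by their JSJ pieces. ∎

### Proof of (2)

Baker [Ba] proved that there are hyperbolic knots in $S^3$ of arbitrarily large volume with an integral lens space surgery. Let $Q$ be the exterior of such a knot, with meridian $m$ and lens space slope $r$.

If $\rho(m)=\pm1$, the projectivization of $\rho$ factors through the trivial group, so $\rho$ is central. If $\rho(r)=\pm1$, it factors through a cyclic group, so $\rho$ is abelian. By Lemma 5.1, $Q\cup K$ is an SU(2)-cyclic rational homology sphere. It is irreducible, with JSJ pieces $Q$ and $K$. ∎

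### Proof of (3)

The knot $P(-2,3,7)$ is the $(3,5)$ torus knot with one positive full twist added on two strands. By the computation for twisted torus knots in [CW], its group is
$$\langle a,b\mid a^2b^{-1}a^2=b^2ab^2\rangle,$$
with
$$\mu=a^{-1}b^2,\qquad \sigma:=\mu^{19}\lambda=ab^{-1}a^2b^{-1}a^2=abab^2 .$$

In the $20$-surgery we have $\sigma\mu=\mu\sigma=1$. Put $g=ab^{-1}$. Substituting the first expression for $\sigma$ in $\sigma\mu=1$, and the second in $\mu\sigma=1$, gives
$$(g^2b)^2=b^{-2},\qquad g=b^2gb^2gb^2 .$$
Identify the generators $g,b$ with their images under a representation.

If $b^2=\pm1$, the second relation gives $g=\pm1$, and the image is abelian.

Otherwise, the first relation puts $g^2b$, and hence $g^2$, in the circle centralizing $b^2$. That relation then reads $g^4=b^{-4}$. Since $b^2\neq\pm1$, we have $b^4\ne1$, so $g^2\ne\pm1$. Thus $g$ lies in the same circle, and the image is again abelian. ∎
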